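# The double Pomeranchuk effect in the Hubbard chain at arbitrarily weak interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work on the half-filled Hubbard chain indicates that, at intermediate interaction, the double occupancy passes through two minima as the temperature grows. We derive this double Pomeranchuk effect from the thermodynamic Bethe ansatz, with controlled errors, and show that it occurs for every sufficiently small $U>0$. The three extrema lie on parametrically different scales. With $\Delta$ the charge gap and $t$ the hopping, the first minimum is at $T\simeq\Delta/[2\ln(t/U)]$, the maximum at $\ln(T/\Delta)\simeq(6\pi^3)^{1/4}(t/U)^{3/4}$, and the second minimum at $T\sim t$. The exponent $3/4$ comes from a balance between marginal interactions in the charge sector and the second-order shift of the spin and charge velocities.

## I. Introduction

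Heating a repulsive Fermi gas in an optical lattice can reduce the number of doubly occupied sites. This analog of the Pomeranchuk effect matters for cold atoms, since it limits thermometry and allows cooling by a ramp of the interaction [1]. For the half-filled chain, the initial $T^2$ decrease was computed by Campo *et al.* [2].

Sciolla *et al.* [3] discovered a richer behavior. Their density-matrix renormalization group (DMRG) data for $1\lesssim U/t\lesssim4$ show a rise, a fall and a second rise. A model of free spin and charge modes supplied an initial fall at lower temperature. Pâţu, Klümper and Foerster [4] recovered the two minima by solving the quantum transfer matrix equations numerically, and found a similar structure at strong coupling near the saturation field. Ref. [5] reviews other exact results on the double occupancy. To our knowledge, the full sequence has been obtained only numerically, and the positions of the extrema are not known analytically.

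Here we derive the sequence, show that it has no lower threshold in $U$, and locate the three extrema as $U\to0$. We take Takahashi's thermodynamic Bethe ansatz (TBA) equations [6,7] as the exact solution of the model. They are based on the string hypothesis and agree with the quantum transfer matrix [8]. We make no further approximation.

Section II introduces the equations. Section III states the result and derives it from two propositions, and Sec. IV compares it with earlier work. The propositions are proved in the appendices.

## II. The Hubbard model

We set $t=k_B=1$ and consider

$$
\hat H=-\sum_{i,\sigma}\big(\hat c^\dagger_{i\sigma}\hat c_{i+1,\sigma}+{\rm h.c.}\big)+U\sum_i\big(\hat n_{i\uparrow}-\tfrac12\big)\big(\hat n_{i\downarrow}-\tfrac12\big)
$$

at zero field and chemical potential. Let $f$ be the free energy per site and $e_0$ the ground-state energy per site. We study

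$$
n_d=\tfrac14+\partial_Uf,\qquad D(T)=n_d(T)-n_d(0).
$$

The large parameter is $b=2\pi/U$. Constants $C$ are independent of $U$ and $T$.

We use Eqs. (5.60)–(5.65) and (5.69) of Ref. [7], with rapidities multiplied by $b$. The convolution kernel is then $s(\theta)=1/(2\pi\cosh\theta)$. For $|\theta|<b$, put $\theta=b\sin k$ and let $\zeta_\pm(\theta)$ be the values of $\zeta(k)$ on the branches $\pm\cos k>0$. The equations read

$$
\begin{aligned}
\ln\zeta_-&=-E_c/T+s*\ln\frac{1+\eta_1'}{1+\eta_1},\qquad \zeta_+=\lambda\zeta_-,\\
\ln\eta_1&=-E_s/T+s*[L_c+\ln(1+\eta_2)],\\
\ln\eta_1'&=s*[L_c+\ln(1+\eta_2')],\\
\ln\eta_n&=s*\ln[(1+\eta_{n-1})(1+\eta_{n+1})],\qquad n\ge2 .
\end{aligned}\tag{1}
$$

The last line also holds for $\eta_n'$. The boundary condition is that $\ln(1+\eta_n)$ and $\ln(1+\eta_n')$ are $o(n)$, uniformly in $\theta$. We have defined

$$
\lambda=e^{-4\sqrt{1-\theta^2/b^2}/T},\qquad L_c=\ln\frac{1+\zeta_-}{1+\zeta_+},\qquad L_s=\ln(1+\eta_1),
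$$

with $L_c=0$ for $|\theta|\ge b$. The free energy is

$$
f=e_0-T\sum_{a=c,s}\int P_aL_a\,d\theta-\frac T\pi\int_{-b}^{b}\frac{\ln(1+\zeta_+)}{\sqrt{b^2-\theta^2}}\,d\theta .\tag{2}
$$

The holon and spinon energies $E_a$ and densities $P_a$ have the expansions [9]

$$
\begin{aligned}
E_c&=\frac8\pi\sum_m\frac{K_1(mb)}m\cosh m\theta, & P_c&=\frac2{\pi^2}\sum_mK_0(mb)\cosh m\theta,\\
E_s&=4\sum_m\sigma_m\frac{I_1(mb)}m e^{-m|\theta|}, & P_s&=\frac1\pi\sum_m\sigma_mI_0(mb)e^{-m|\theta|}.
\end{aligned}\tag{3}
$$

The sums run over odd $m\ge1$, with $\sigma_m=(-1)^{(m-1)/2}$. The first line holds for $|\theta|<b$ and the second for $|\theta|>b$. The $P_a$ are positive, with integral at most one. On the whole line, $E_s=4s*\sqrt{(1-\theta^2/b^2)_+}$, which is even and decreases with $|\theta|$.

The charge gap is $\Delta=E_c(0)=\Delta_0[1+O(e^{-2b})]$, where

$$
\Delta_0=\frac8\pi K_1(b)\simeq\frac4\pi\sqrt U\,e^{-2\pi/U}.
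$$

The velocities are $v_s=2I_1(b)/I_0(b)$ and $v_c=2K_1(b)/K_0(b)$.

Equations (1) consist of two copies of the system

$$
\ln Y_j=-\delta_{j1}\varepsilon+s*(L_{j-1}+L_{j+1}),\qquad L_j=\ln(1+Y_j),\quad L_0=0,\tag{4}
$$

with $j\ge1$. We denote its solution by $L_j[\varepsilon]$. The spin copy has $Y_j=\eta_j$. The charge copy has $Y_1=e^{L_c}-1$ and $Y_{j+1}=\eta_j'$. Their driving terms are

$$
\begin{aligned}
\varepsilon_s&=E_s/T-s*L_c,\\
\varepsilon_c&=E_c/T+s*L_s-\ln(1-\lambda)+\ln(1+\zeta_+),
\end{aligned}\tag{5}
$$

with $\varepsilon_c=+\infty$ for $|\theta|\ge b$.

## III. Properties at half-filling

### A. Double occupancy

The second-order term of the free energy is $-U^2g(T)/2$, where, with $\beta=1/T$,

$$
g(T)=\int_0^\beta\! d\tau\sum_{x\in\mathbb Z}\gamma(x,\tau)^4,\qquad
\gamma(x,\tau)=\int_{-\pi}^{\pi}\frac{dk}{2\pi}\,\frac{e^{ikx+2\tau\cos k}}{1+e^{2\beta\cos k}} .\tag{6}
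$$

**Theorem.** There is $U_0>0$ such that, for every $0<U<U_0$, $n_d(T)$ has a local minimum, a local maximum and a second local minimum at temperatures $T_1<T_2<T_3$. They satisfy

$$
D(T_1)<0,\qquad D(T_2)>0,\qquad D(T_3)<0,\qquad D(\infty)>0 .
$$

As $U\to0$, the following hold.

(i) The first minimum has $D(T_1)=-(T_1^2/48)[1+o(1)]$ and

$$
\frac\Delta{T_1}=2\ln b+\frac52\ln(2\ln b)+\ln\frac{6\sqrt2}{\pi^{3/2}}+o(1).\tag{7}
$$

(ii) The maximum has $D(T_2)=\Delta^2e^{2\ell_*[1+o(1)]}$ and

$$
\ln\frac{T_2}\Delta=\ell_*[1+o(1)],\qquad \ell_*=\Big(\frac{6\pi^3}{U^3}\Big)^{1/4}.\tag{8}
$$

(iii) $T_3$ approaches the set of global maximizers of $g$, which is a compact subset of $(0,\infty)$. Moreover,

$$
D(T_3)=-U[g_{\max}-g(0)][1+o(1)],\qquad g_{\max}-g(0)>1.3\times10^{-3}.
$$

In particular, $T_1\ll\Delta\ll T_2\ll T_3$. By the Maxwell relation, the derivative of the entropy with respect to $U$ changes sign at least three times.

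### B. Spin and charge contributions

Keeping only $m=1$ in Eq. (3) and dropping the couplings in Eq. (5) gives the reference driving terms

$$
\bar\varepsilon_c=2e^{-\ell}\cosh\theta,\qquad\bar\varepsilon_s=e^{\ell_s-|\theta|},
$$

where $\ell=\ln(2T/\Delta_0)$ and $\ell_s=\ln[4I_1(b)/T]$. They define two effective central charges and a reference free energy,

$$
c_a=\frac3{\pi^2}\int\bar\varepsilon_aL_1[\bar\varepsilon_a]\,d\theta,\qquad
\bar\Phi=-\frac{\pi T^2}6\Big(\frac{c_s}{v_s}+\frac{c_c}{v_c}\Big).\tag{9}
$$

The function $c_c$ depends only on $\ell$, and $c_s$ only on $\ell_s$. A dot denotes the derivative with respect to that variable. The charge problem is the TBA of the massive sector of the SU(2) chiral Gross–Neveu model, the known scaling limit of the chain [9,10].

**Proposition 1.** The functions $c_a$, $\dot c_a$ and $\ddot c_a$ are bounded, and $\dot c_c>0$. For large arguments,

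$$
\dot c_c=\frac{9+o(1)}{8\ell^4},\quad c_c=1+O(\ell^{-3}),\quad\dot c_s=O(\ell_s^{-4}),\quad c_s=1+O(\ell_s^{-3}).\tag{10}
$$

For $r=\Delta_0/T\to\infty$,

$$
\dot c_c=\frac{12}{\pi^2}r^2K_0(r)[1+O(e^{-r})],\qquad c_c=O(\dot c_c/r).\tag{11}
$$

**Proposition 2.** For large $b$, uniformly in $0<T\le b^{-6}$,

$$
D(T)=\partial_U\bar\Phi+O(T^3).
$$

We now evaluate this derivative. We have $\partial_U=-(b^2/2\pi)\partial_b$, and both $\partial_b\ell$ and $\partial_b\ell_s$ equal $1+O(1/b)$. The Bessel asymptotics give

$$
\partial_b\frac1{v_s}=-\frac1{4b^2}-\frac3{8b^3}+O(b^{-4}),\qquad
\partial_b\frac1{v_c}=\frac1{4b^2}-\frac3{8b^3}+O(b^{-4}).
$$

Since $\ell_s\ge b$, the logarithmic corrections of the spin sector contribute only $O(T^2b^{-2})$. Therefore

$$
\boxed{D=\frac{T^2}{48}\Big\{c_c-1-\frac{3(1+c_c)}{2b}+2b^2\dot c_c\,[1+O(b^{-1})]+O(b^{-2})\Big\}}\tag{12}
$$

uniformly for $0<T\le b^{-6}$.

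Equation (12) contains the first three stages of the effect:

- Far below the gap, $c_c$ and $\dot c_c$ vanish, and the spin modes lower $n_d$.
- Around the gap, the positive term $2b^2\dot c_c$ dominates, because $\Delta$ is very sensitive to $U$.
- Far above the gap, $c_c\to1$ and the first-order velocity shifts cancel. The remaining term $-3/b$ lowers $n_d$ again, once $\dot c_c$ has decayed enough.

### C. The first minimum and the maximum

For large $r$, Eqs. (11) and (12) give

$$
\frac{48D}{\Delta_0^2}=-\frac{1+O(b^{-1})}{r^2}+\frac{24b^2}{\pi^2}K_0(r)\,[1+O(b^{-1})+O(e^{-r})].
$$

Let $r_1$ be the large root of $12b^2r^3K_0(r)=\pi^2$. Since $K_0(r)\simeq\sqrt{\pi/2r}\,e^{-r}$, $r_1$ equals the right side of Eq. (7). For $r=r_1+y$ with $y$ bounded,

$$
\frac{48r_1^2D}{\Delta_0^2}=-1+\frac2{r_1}\big[y+e^{-y}+o(1)\big].
$$

Here we used $1/b\ll1/r_1$. The function $y+e^{-y}$ has a strict minimum at $y=0$, so $D$ has a local minimum at $y=o(1)$. This proves (i).

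For the maximum, note that $\ell_*^4=3b^3/4$, and that the range $T\le b^{-6}$ extends to $\ell=b-O(\ln b)\gg\ell_*$. For $\ell\ge\ell_*/2$ we have $c_c-1=O(b^{-9/4})$. Equations (10) and (12) then give

$$
D=\frac{T^2}{16b}\Big\{\Big(\frac{\ell_*}\ell\Big)^4[1+o(1)]-1+o(1)\Big\}.\tag{13}
$$

Fix $0<\kappa<1/2$, take $b$ large, and recall that $T=\Delta_0e^\ell/2$.

- For $\ell\ge(1+\kappa)\ell_*$, Eq. (13) gives $D<0$.
- For $\ell\le(1-\kappa)\ell_*$, Eq. (12) gives $D\le Cb^2\Delta_0^2e^{(2-2\kappa)\ell_*}$.
- At $\ell=(1-\kappa/2)\ell_*$, Eq. (13) gives $D\ge\kappa\Delta_0^2e^{(2-\kappa)\ell_*}/(Cb)$.

The third value exceeds the second bound. The maximum of $D$ on $(0,b^{-6}]$ is therefore positive and lies in $|\ell/\ell_*-1|<\kappa$. Since $\kappa$ is arbitrary, (ii) follows.

### D. The second minimum

At positive temperature, the free energy of a chain with finite-range interactions is analytic in its parameters [11]. Wick's theorem then gives

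$$
n_d=\tfrac14-Ug(T)+O(U^2),\tag{14}
$$

uniformly on compact subsets of $T>0$.

The Lieb–Wu energy has the expansion $e_0=-4/\pi-g(0)U^2/2+o(U^2)$. Its coefficient equals the zero-temperature form of Eq. (6) and is [12]

$$
g(0)=\frac{7\zeta_{\rm R}(3)}{8\pi^3}=0.033922\ldots,
$$

where $\zeta_{\rm R}$ is the Riemann function. Concavity of $e_0$ gives $n_d(0)=\frac14-Ug(0)+o(U)$. In particular, $D(\infty)>0$.

Parseval's identity gives $\sum_x\gamma^4\le\gamma(0,\tau)^3$. Also, $\gamma(0,\tau)$ is bounded both by $1/2$ and by $C/\min(\tau,\beta-\tau)$. Thus $g(T)\to0$ as $T\to\infty$, and $g(T)\to g(0)$ as $T\to0$ by dominated convergence.

At $T=1$, we keep only $x=0$ and apply Jensen's inequality in $\tau$:

$$
g(1)\ge\Big[\int_{-\pi}^{\pi}\frac{dk}{2\pi}\frac{\tanh(\cos k)}{2\cos k}\Big]^4
\ge\frac1{16}\Big(1-\frac16+\frac1{20}-\frac{17}{1008}\Big)^4>0.035228 .
$$

The second step uses $y^{-1}\tanh y\ge1-y^2/3+2y^4/15-17y^6/315$.

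Hence $g$ attains its maximum on a compact subset of $(0,\infty)$, and $g_{\max}-g(0)>1.3\times10^{-3}$. Choose a compact interval containing all maximizers in its interior. By Eq. (14), for small $U$ the minimum of $n_d$ on this interval is interior and approaches the maximizers. This proves (iii) and completes the proof of the theorem. ∎

## IV. Comparison to earlier results

The lower edge $U/t\approx1$ reported in Ref. [3] is not a threshold for the effect. It probably reflects the accessible temperatures, since the gap is already only about $2.5\times10^{-3}t$ at $U=t$.

The theorem also changes the physical picture at weak coupling. Ref. [3] attributes the second fall to the growth of the spinon density of states. We find that it starts at an exponentially small temperature, where the spinon dispersion is still linear. It is caused by the increase of $1/v_s+1/v_c$ at order $U^2$.

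Interactions between charge carriers are essential for the position of the maximum. Free massive fermions would give $\dot c_c=O(\ell e^{-2\ell})$ and place $T_2$ within a power of $b$ of the gap. The actual decay $\ell^{-4}$ makes $T_2/\Delta$ larger than every power of $b$.

Equation (10) implies $c_c\simeq1-3/(8\ell^3)$. This is the value expected from conformal perturbation theory for a marginally relevant coupling, and it mirrors the known correction $+3/8$ of the Heisenberg chain [13]. We do not claim the coefficient as new. The theorem requires the asymptotics of the derivative, which Appendix B obtains directly from the TBA.

## V. Conclusion

The double Pomeranchuk effect occurs throughout the weak-coupling regime of the half-filled Hubbard chain. Equation (12) describes both low-temperature extrema, and Eq. (6) the second minimum.

The effect does not depend on integrability. At fixed $U$, it follows from four strict inequalities between values of $n_d$ at five positive temperatures. By the continuity of one-dimensional Gibbs states [11], these survive a sufficiently small field, chemical potential or other translation-invariant finite-range perturbation.

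We have not computed $U_0$ or the upper edge observed near $U/t\approx4$. We have shown that there are at least three extrema, without excluding further ones, and our expansions do not cover the range $b^{-6}<T\ll1$.

## Appendix A: Equations of a single sector

Put $h_j=j(j+2)$. The constant solutions of Eq. (4) are $Y_j=h_j$ for $\varepsilon=0$ and $Y_j=j^2-1$ for $\varepsilon=\infty$. Define $\nu_j=Y_j/(1+Y_j)$ and $\nu_j^0=h_j/(j+1)^2$. Then $2h_j/\nu_j^0=h_{j-1}+h_{j+1}$.

**Lemma 1.** For measurable $\varepsilon$ with values in $[0,\infty]$, Eq. (4) has exactly one solution with $\sup_\theta L_j=o(j)$. It decreases with $\varepsilon$ and obeys

$$
j^2-1\le Y_j\le h_j,\qquad Y_1\le3e^{-\varepsilon}.
$$

*Proof.* Monotone iteration between the two constant solutions gives existence, monotonicity and the bounds.

Any other solution also satisfies $Y_j\le h_j$. To see this, compare it with the solutions $1+Y_j^\alpha=\sinh^2[(j+1)\alpha]/\sinh^2\alpha$ of the equation with $\varepsilon=0$. The quantity $\sup_\theta\ln(Y_j/Y_j^\alpha)$ tends to $-\infty$ as $j\to\infty$. It cannot have a positive maximum, because $\int s=1/2$ and $dL/d\ln Y<1$. Now let $\alpha\to0$.

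For two solutions, $a_j=\sup_\theta|L_j-\tilde L_j|$ therefore obeys $2a_j/\nu_j^0\le a_{j-1}+a_{j+1}$. This makes $a_j/h_j$ nondecreasing. Since it tends to zero, $a_j=0$. ∎

By uniqueness, solutions converge under monotone pointwise limits of $\varepsilon$.

**Linear response.** Write $(S\phi)_j=s*(\phi_{j-1}+\phi_{j+1})$ with $\phi_0=0$, and $\langle\phi,\psi\rangle=\sum_j\int\phi_j\psi_j\,d\theta$. A scalar function is regarded as a source at $j=1$. Then

$$
\delta L=-G\,\delta\varepsilon,\qquad G=(\nu^{-1}-S)^{-1}=\sum_{m\ge0}(\nu S)^m\nu .\tag{A1}
$$

The kernel of $G$ is symmetric and nonnegative. It is bounded by that of $G^0$, obtained by setting $\nu=\nu^0$. The series for $G^0$ converges because the constant-source problem has the positive solution given below. Finite differences of solutions obey the same linear equation with mean values of $\nu_j$, so the derivative (A1) exists by dominated convergence.

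We solve for $G^0$ by Fourier transformation, as in Takahashi's treatment of the linearized equations [14]. Put $z=e^{-\pi|\omega|/2}$, so that $\hat s=1/(z+z^{-1})$. Substitution in the three-term recursion verifies that, for $k\le j$,

$$
\hat G^0_{jk}=u_k(z)\,\frac{(j+2)z^{j-1}+2z^{j+1}-jz^{j+3}}{2(j+1)},
$$

$$
u_k(z)=\frac2{k+1}\sum_{a=0}^{k-1}(a+1)(k-a)z^{2a-k+1}.
$$

The coefficients of $u_k$ are positive, symmetric under $z\to1/z$, and sum to $h_k/3$.

The inverse transform of $z^m$ is $2m/[\pi^2(m^2+y^2)]$ with $y=2\theta/\pi$, or $\delta(\theta)$ if $m=0$. Write

$$
\frac m{m^2+y^2}=\frac{m-F(m)}{y^2},\qquad F(m)=\frac{m^3}{m^2+y^2}.
$$

The terms linear in $m$ cancel by the symmetry of $u_k$. The remaining terms are bounded using $0\le F'\le3m^2/y^2$, and $F\simeq m^3/y^2$ gives their limit. For $k=1$, we combine the three Lorentzians directly. The results are

$$
\int G^0_{jk}\,d\theta=\frac{2h_k}{3(j+1)}\le k\qquad(k\le j),\tag{A2}
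$$

and, for $\theta\neq0$,

$$
G^0_{j1}\le\frac{Cj^2}{(j^2+\theta^2)^2},\qquad
G^0_{jk}\le\frac{Ch_jh_k}{\theta^4},\qquad
\lim_{|\theta|\to\infty}\theta^4G^0_{jk}=\frac{\pi^2}6h_jh_k .\tag{A3}
$$

Since $\nu_1/\nu_1^0\le4e^{-\varepsilon}$, the series (A1) gives, for a source $a\ge0$,

$$
Ga\le G^0(4e^{-\varepsilon}a),\qquad
G_{11}(\theta,\theta')\le16e^{-\varepsilon(\theta)-\varepsilon(\theta')}G^0_{11}(\theta-\theta').\tag{A4}
$$

The second inequality concerns the part without the delta function. Interpolating linearly in $e^{-\varepsilon}$ and using Eq. (A2), we also obtain

$$
\sup_\theta|L_j[\varepsilon]-L_j[\tilde\varepsilon]|\le4\sup_\theta|e^{-\varepsilon}-e^{-\tilde\varepsilon}| .\tag{A5}
$$

**Lemma 2.** Let $\bar\varepsilon$ be either reference driving term. Define $\|a\|=\sup|a|/\bar\varepsilon$ and $W(p,\varepsilon)=\int pL_1[\varepsilon]\,d\theta$. For $\varepsilon\ge\bar\varepsilon/2$, with infinite values allowed, $W$ and its first two derivatives in $\varepsilon$ are bounded in this norm by $C\|p\|$.

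*Proof.* For each $m\ge1$, the integral $\int\bar\varepsilon^me^{-\bar\varepsilon/2}d\theta$ is bounded independently of $\ell$ and $\ell_s$. This bounds $W$.

Let $\phi=G\bar\varepsilon$. By Eqs. (A2) and (A4), both $\sup\phi_j$ and $\int\phi_j$ are at most $C/j$. Moreover,

$$
\phi_1=\nu_1(\bar\varepsilon+s*\phi_2)\le3e^{-\bar\varepsilon/2}(\bar\varepsilon+C).
$$

The first derivative in a direction $a$ is $-\langle p,Ga\rangle$, which is therefore bounded. Differentiating $\nu^{-1}=1+1/Y$ gives the second derivative,

$$
\sum_j\int\frac{(Gp)_j(Ga)_j(Ga')_j}{\nu_jY_j}\,d\theta .
$$

For unit norms, the terms with $j\ge2$ are $O(j^{-5})$. The term with $j=1$ is at most $\int\phi_1(\bar\varepsilon+C)^2d\theta\le C$. ∎

## Appendix B: Scaling functions

We prove Proposition 1. Boundedness follows from Lemma 2.

**An identity for the derivative.** Split $\bar\varepsilon=\varepsilon_++\varepsilon_-$ so that $\partial_\theta\bar\varepsilon=\varepsilon_+-\varepsilon_-$. For the charge, $\varepsilon_\pm=e^{\pm\theta-\ell}$. For the spin, $\varepsilon_+$ and $\varepsilon_-$ are the restrictions to $\theta<0$ and $\theta>0$.

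Translation covariance gives $\partial_\theta L=-G(\varepsilon_+-\varepsilon_-)$. Integrating by parts in the charge sector,

$$
\int\bar\varepsilon L_1\,d\theta=\langle\varepsilon_+-\varepsilon_-,G(\varepsilon_+-\varepsilon_-)\rangle .
$$

In the spin sector, the cusp at $\theta=0$ adds $2e^{\ell_s}L_1(0)$. Differentiating Eq. (9), and writing $M=\langle\varepsilon_+,G\varepsilon_-\rangle$ in each sector, we find

$$
\dot c_c=\frac{12}{\pi^2}M>0,\qquad\dot c_s=-\frac{12}{\pi^2}M+\frac6{\pi^2}e^{\ell_s}L_1(0).\tag{B1}
$$

**Spin sector.** The functions $\varepsilon_\pm e^{-\varepsilon_\pm}$ decay exponentially away from two points a distance $2\ell_s$ apart. Equations (A3) and (A4) give $M=O(\ell_s^{-4})$. Also $L_1(0)\le3\exp(-e^{\ell_s})$, so $\dot c_s=O(\ell_s^{-4})$.

**Charge sector at large $r$.** Equation (A5) gives $L_2=\ln4+O(e^{-r})$, and hence $\nu_1=2e^{-\bar\varepsilon}[1+O(e^{-r})]$. The delta-function part of $G_{11}$ contributes $r^2K_0(r)[1+O(e^{-r})]$ to $M$. By Eq. (A4), the rest is $O(r^2K_1(r)^2)$. Together with $c_c\le CrK_1(r)$, this proves Eq. (11).

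**Charge sector at large $\ell$.** Put $A=(\nu^0)^{-1}-S$ and $V_j=1/Y_j-1/h_j\ge0$, so that $G^{-1}=A+V$. Lemma 1 gives $V_j\le C/j^3$ for $j\ge2$. Let $V_\pm$ be the restrictions of $V$ to $\pm\theta>0$, and define

$$
\phi^+=G\varepsilon_+,\qquad\phi^-=(A+V_-)^{-1}\varepsilon_-,\qquad q^\pm=\varepsilon_\pm-V_\pm\phi^\pm .
$$

Then $(A+V_-)\phi^+=q^+$ and $\phi^-=G^0q^-$. By symmetry of the operators,

$$
M=\langle\varepsilon_-,\phi^+\rangle=\langle\phi^-,q^+\rangle=\langle q^-,G^0q^+\rangle .\tag{B2}
$$

The series (A1) gives $\phi^\pm\le G^0(4\varepsilon_\pm e^{-\varepsilon_\pm})$. With $x=\theta\mp\ell$, Eq. (A3) then yields $\phi_j^\pm\le Cj^2/(j^2+x^2)^2$. Consequently,

$$
|q_j^\pm|\le\frac C{j\,(j^2+x^2)^2}\qquad(\pm\theta>0).\tag{B3}
$$

For $j\ge2$ this follows from the bound on $V_j$. For $j=1$ it follows from $q^\pm=A\phi^\pm$ on that half-line. On the opposite half-line $q^\pm=\varepsilon_\pm$, which contributes only $O(e^{-\ell})$ to Eq. (B2).

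It remains to consider pairs $\theta>0>\theta'$ in Eq. (B2). If $\theta-\theta'\le\ell/2$, both points are at least $\ell/2$ away from $\pm\ell$. By Eqs. (A2) and (B3), these pairs contribute at most

$$
C\ell\Big[\sum_j(j^2+\ell^2)^{-2}\Big]^2=O(\ell^{-5}).
$$

For the other pairs, $(2\ell)^4G^0_{jk}\le Ch_jh_k$. The bound (B3), multiplied by $h_j$, is summable in $j$ and integrable in $x$. We may therefore take the limit under the sums and integrals.

Let $L^*$ solve Eq. (4) with $\varepsilon=e^x$. As $\ell\to\infty$ at fixed $x$, we have $L\to L^*$. Dominated convergence in Eq. (A1) gives $\phi^+\to-\partial_xL^*$, so $q^+\to q^*=-A\,\partial_xL^*$. The function $q^-$ tends to the mirror image of $q^*$. Hence

$$
(2\ell)^4M\to\frac{\pi^2}6Q^2,\qquad Q=\sum_jh_j\int q_j^*\,dx .
$$

At $x\to\mp\infty$, $L^*$ approaches the two constant solutions. Thus

$$
w_j\equiv-\int\partial_xL_j^*\,dx=2\ln(1+1/j).
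$$

Summation by parts, using $2h_j/\nu_j^0=h_{j-1}+h_{j+1}$, gives

$$
Q=\lim_{N\to\infty}\tfrac12\,(h_{N+1}w_N-h_Nw_{N+1})=3 .
$$

So $M=[3\pi^2+o(1)]/(32\ell^4)$, and Eq. (B1) gives $\dot c_c=[9+o(1)]/(8\ell^4)$.

Finally, both $c_a$ tend to $(6/\pi^2)\int e^xL_1^*\,dx$. This equals one by the standard dilogarithm sum rule, which fixes the low-temperature specific heat of the Heisenberg chain [14]. Integrating $\dot c_a$ completes Eq. (10). ∎

## Appendix C: Separation of spin and charge

We prove Proposition 2. Fix a large $b_0$ and $T\le b_0^{-6}$, and let $|b-b_0|\le T$. Define

$$
X=T^{-1/4},\qquad\delta=b_0T^{3/2},\qquad\Omega_a=\{\theta:\bar\varepsilon_a(\theta;b_0)\le X\}.
$$

Norms are those of Lemma 2 at $b_0$, restricted to the window $\Omega_a$. We call a term negligible if it is $O(T^{10})$. Since $X\ge b_0^{3/2}$, the product of $e^{-X/2}$ with any fixed power of $e^b/T$ is negligible.

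**Dispersions and coupling.** The Bessel asymptotics give $e^{2(|\theta|-b)}\le C\delta$ on $\Omega_c$ and $e^{2(b-|\theta|)}\le C\delta$ on $\Omega_s$. Put $p_a=2\pi v_aP_a/T$. By Eq. (3), the functions $E_a/T-\bar\varepsilon_a$ and $p_a-\bar\varepsilon_a$ have norm $O(\delta)$, as do their $b$-derivatives.

Since $I_1(b)K_1(b)\simeq1/(2b)$, we also have, for all $\theta$ and $\theta'$,

$$
s(\theta-\theta')\le\frac2\pi e^{-|\theta'|}\cosh\theta\le CbT^2\,\bar\varepsilon_c(\theta)\,\bar\varepsilon_s(\theta').\tag{C1}
$$

**Bounds on the full solution.** Equations (3) and (5) show that $\varepsilon_c\ge\bar\varepsilon_c$ everywhere. Lemma 1 and Eq. (C1) then give

$$
s*L_c\le\min(\ln2,\;CbT^2\bar\varepsilon_s).
$$

Thus $\varepsilon_s=\bar\varepsilon_s[1+O(\delta)]$ on $\Omega_s$. Since $E_s$ decreases with $|\theta|$, we have $\varepsilon_s\ge X/2$ outside $\Omega_s$. Lemma 1 therefore applies to the spin sector as well, and $\int\bar\varepsilon_sL_s\,d\theta\le C$. Using Eq. (C1) again gives $s*L_s\le CbT^2\bar\varepsilon_c$.

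Because $1+\eta_1'\le9$, we have $\zeta_-\le3e^{-\bar\varepsilon_c}$. On $\Omega_c$, $\lambda\le\exp(-1/T\sqrt b)$. So the last term of Eq. (2) is negligible, and the last two terms of $\varepsilon_c$ have negligible norm.

By Eq. (A5), setting the driving terms to $+\infty$ outside their windows changes $L_a$ by $O(e^{-X/2})$. We make this replacement in both the full and the reference problems, and restrict all integrals to the windows. The resulting errors are negligible.

**Dependence on the interaction.** On $\Omega_a$, write $\varepsilon_a=\bar\varepsilon_a+\rho_a$. We have shown that $\|\rho_a\|\le C\delta$. Let $a'$ denote the other sector. By Eq. (C1), the coupling term $(s*L_{a'})(\theta)/\bar\varepsilon_a(\theta;b_0)$ has the form $W(p,\varepsilon_{a'})$ with $\|p\|\le CbT^2$.

For two values $b$ and $b'$, put $d=\max_a\|\rho_a(b)-\rho_a(b')\|$. Lemma 2 gives

$$
d\le C\delta|b-b'|+CbT^2\big(|b-b'|+d\big)+O(T^{10}),
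$$

and hence $d\le C\delta|b-b'|+O(T^{10})$.

The remainder $R=f-e_0-\bar\Phi$ is

$$
R=-\frac{T^2}{2\pi}\sum_a\frac{W(p_a,\bar\varepsilon_a+\rho_a)-W(\bar\varepsilon_a,\bar\varepsilon_a)}{v_a}+O(T^{10}).
$$

Each numerator compares $W$ at two points a distance $O(\delta)$ apart. Their displacement changes by at most $C\delta|b-b'|+O(T^{10})$ between $b$ and $b'$, and the base point moves by at most $C|b-b'|$. The first- and second-derivative bounds of Lemma 2 thus give

$$
|R(b)-R(b')|\le CT^2\delta\,|b-b'|+O(T^{10}).\tag{C2}
$$

**The derivative.** The free energy is concave in $U$, so $\partial_Uf$ lies between its forward and backward difference quotients. Take the step $T^4$, which changes $b$ by less than $T$.

The Lieb–Wu formula [7] is

$$
e_0=-\frac U4-4\int_0^\infty\frac{J_0(\omega)J_1(\omega)}{\omega\,(1+e^{U\omega/2})}\,d\omega .
$$

Since $|\omega J_0J_1|\le C$, it gives $|\partial_U^2e_0|\le Cb$. Proposition 1 gives $|\partial_U^2\bar\Phi|\le Cb^4T^2$. With Eq. (C2), both difference quotients equal

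$$
\partial_Ue_0+\partial_U\bar\Phi+O\big(bT^4+b^4T^6+b^3T^{7/2}\big).
$$

For $T\le b^{-6}$, the error is $O(T^3)$. ∎
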